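# Ultraviolet behavior of transverse gravity with arbitrary matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure transverse (TDiff) gravity diverges on shell at one loop whenever the determinant of the metric propagates. We show that in four dimensions no matter of spin at most one can repair this. The number of fields is arbitrary, and so are their potentials, gauge interactions and non-minimal two-derivative couplings, provided the kinetic terms are positive. Individual counterterms can be tuned to zero, but some elastic amplitude always has a divergence bounded below linearly in the number of species. Within this class, only pure Einstein gravity and pure WTDiff gravity are one-loop renormalizable on shell. The same method shows that every supergravity with a matter multiplet diverges at one loop.

## 1 Introduction

Einstein's traceless equations suggest that the gauge group of gravity might be smaller than the full diffeomorphism group (Diff). If only the volume-preserving subgroup TDiff is required, the determinant of the metric may enter the action freely, and it generically describes a scalar particle. Álvarez, Faedo and López-Villarejo [1] computed the one-loop counterterm of these models without matter. For vanishing cosmological constant they found two finite cases: General Relativity and the Weyl invariant model WTDiff. The latter has since been quantized directly [2].

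It is natural to ask whether the divergence of the scalar mode can cancel against that of other fields. This is a form of an old question about Einstein gravity. Scalars [12], as well as photons, fermions and Yang–Mills fields [7], were found to be divergent one system at a time. For minimally coupled matter of spin at most one, all contributions to the relevant dimension-eight operators have the same sign [4], so they cannot cancel.

Non-minimal couplings spoil that argument. With enough fields, dilaton and Pauli couplings of gravitational strength reverse the sign of the four-photon divergence [3]. Fernandez, Ruhdorfer and Serra [9] recently obtained the running of the self-coupling of one scalar, and of one photon, with general particles in the loop. They found that seventeen vectors can reverse the sign of the $(\partial\phi)^4$ term. Thus the very counterterm on which [1] rests can be cancelled. In matter-coupled supergravity, divergences are known for particular families [5, 10], and the bosonic counterterms have been computed for broad classes of $\mathcal N=1$ models [11]. We know of no previous argument that excludes a simultaneous cancellation of all counterterms for arbitrary couplings.

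Our purpose is to give one. The idea is to sum the forward elastic divergence over all pairs of particles of a given spin, and to choose the spin according to the field content. We first treat matter of spin at most one and then add gravitini. The loop computations are collected in an appendix.

## 2 The one-loop divergence in the presence of matter

With $g=|\det g_{\mu\nu}|$ and $\kappa^2=8\pi G$, consider

$$
S=-\frac1{2\kappa^2}\int d^4x\sqrt g\left[f(g)R+2f_\lambda(g)\Lambda+\tfrac12f_\phi(g)\,g^{\mu\nu}\partial_\mu g\,\partial_\nu g\right]+S_m ,\qquad f>0. \tag{2.1}
$$

The first part is the general action of [1]. Assign weight $1$ to a derivative, $1/2$ to a spinor and $0$ to a boson. We allow $S_m$ to be any gauge invariant action of weight at most two for finitely many scalars, Weyl fermions and vectors. All its couplings may depend on the scalars and on $g$. This includes sigma-model metrics, gauge kinetic and axionic matrices, Pauli terms, four-fermion terms, masses and potentials.

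As in [1], we define the quantum theory by restoring Diff invariance. Replace $g$ in the coupling functions by a scalar $\varphi$ and add $\int\Lambda_0(\sqrt g\,\varphi^{-1/2}-\partial_\mu T^\mu)$, following [13]. The equation for $T^\mu$ makes $\Lambda_0$ a constant, so the addition is just a potential. The treatment in [1] corresponds to $\Lambda_0=0$, and we allow any value.

For the Einstein-frame metric $f g_{\mu\nu}$, the gravitational part of (2.1) gives $\varphi$ a kinetic term proportional to $3(f'/f)^2-f_\phi/f$. If the action depends on the metric only through $fg_{\mu\nu}$, then $\varphi$ drops out. The symmetry is then enhanced to Diff, or to WTDiff when $f\propto g^{-1/4}$.

**We assume that all fields remaining in the Einstein-frame action have positive definite kinetic terms.** Let there be $n_s$ real scalars (including $\varphi$ if present), $n_f$ Weyl fermions and $n_v$ vectors.

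Call the theory *one-loop renormalizable on shell* if its divergence consists of total derivatives, terms of weight at most two, and terms removable by a local field redefinition that raises the weight by at most two. This is weaker than on-shell finiteness.

The terms of weight exactly two form the *principal theory*. Its fields are massless, its vectors enter through abelian field strengths, and flat space with any constant scalars is a solution. By power counting, the divergence of a one-loop graph has weight four if all its vertices have weight two, and smaller weight otherwise. The weight-four divergence is therefore that of the principal theory. Renormalizability requires it to be a total derivative up to the principal field equations, so all one-loop amplitudes of the principal theory must be free of ultraviolet poles.

In dimension $4-2\epsilon$, write the ultraviolet pole of such an amplitude at $t=0$ as

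$$
A^{\rm UV}(ab\to ab)=\frac{\kappa^4s^2}{16\pi^2\epsilon}\,\beta_{ab},
$$

and define

$$
K=\frac{n_s}{60}+\frac{n_f}{20}+\frac{n_v}{5}.
$$

Our main result is the following.

*If $n_s+n_f+n_v\ge1$, then for any couplings and any constant values of the scalars there are particles $a,b$ of equal helicity, possibly identical, with*

$$
\boxed{\ \beta_{ab}\ \ge\ \frac43+\frac K{12}\ } \tag{2.2}
$$

To prove it, set $\kappa=1$ and normalize the fields canonically. Apart from minimal gravitational couplings, the only on-shell cubic amplitudes are

$$
A(\gamma_A^+\gamma_B^+\phi_i)=c_{iAB}[12]^2,\qquad A(\gamma_A^+\psi_\alpha^+\psi_\beta^+)=m_{A\alpha\beta}[12][13]
$$

and their conjugates. Here $c$ is symmetric in $A,B$ and $m$ is antisymmetric in $\alpha,\beta$. Summing over repeated indices, form the positive semidefinite matrices

$$
S_{ij}=c_{iAB}c^*_{jAB},\quad V_{AB}=c_{iAC}c^*_{iBC},\quad W_{AB}=m_{A\alpha\beta}m^*_{B\alpha\beta},\quad F_{\alpha\beta}=m_{A\alpha\gamma}m^*_{A\beta\gamma}.
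$$

Put $X={\rm tr}\,S={\rm tr}\,V$ and $Y={\rm tr}\,W={\rm tr}\,F$.

Let $T_s,T_f,T_v$ be the sums of $\beta_{ab}$ over ordered pairs of helicity $0,+\frac12,+1$ respectively, and write $n=n_v$. The appendix shows that, for arbitrary contact interactions,

$$
T_s\ge n_s^2\left(K+\tfrac{47}{10}\right)-2n_sX, \tag{2.3}
$$

$$
T_f\ge n_f^2\left(K+\tfrac{37}{10}\right)-n_fY+\tfrac58{\rm tr}\,W^2, \tag{2.4}
$$

$$
\begin{aligned}
T_v\ge{}& n(n+1)\left(K+\tfrac{131}{30}\right)-\tfrac23(n+5)X-\tfrac16(n+1)Y\\
&+\tfrac56{\rm tr}\,S^2+\tfrac13{\rm tr}\,V^2+\tfrac16{\rm tr}\,F^2 .
\end{aligned}\tag{2.5}
$$

A Hermitian matrix $M$ of rank at most $r$ obeys, for every real $\mu$,

$$
{\rm tr}\,M^2\ge({\rm tr}\,M)^2/r\ge2\mu\,{\rm tr}\,M-r\mu^2. \tag{2.6}
$$

We also have $K\ge K/12+11n/60$. Four cases exhaust the possible field contents.

**(i) $n=n_f=0$.** Then $X=0$, so $T_s/n_s^2\ge K+47/10$.

**(ii) $n\le9$ and $n_f\ge1$.** Apply (2.6) to $W$ with $r=n$ and $\mu=4n_f/5$. This gives

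$$
\frac{T_f}{n_f^2}\ge K+\frac{37}{10}-\frac{2n}5\ge\frac K{12}+\frac{37}{10}-\frac{13n}{60}\ge\frac K{12}+\frac74 .
$$

**(iii) $1\le n\le9$ and $n_f=0$.** The rank of $S$ is at most $n(n+1)/2$ and that of $V$ is at most $n$. The quadratic terms in (2.5) are therefore at least $(n+6)X^2/[3n(n+1)]$. Minimizing over $X$,

$$
\frac{T_v}{n(n+1)}\ge K+\frac{131}{30}-\frac{(n+5)^2}{3(n+6)}\ge K+\frac{27}{10}-\frac n3\ge\frac K{12}+\frac{27}{20}.
$$

**(iv) $n\ge10$.** Apply (2.6) to $S,V,F$ with $r=n_s,\,n,\,n_f$ and $\mu=2n/15,\ (2n+15)/3,\ (n+1)/2$ respectively. The terms linear in $X$ and $Y$ cancel, leaving

$$
\frac{T_v}{n(n+1)}\ge K+\frac{131}{30}-\frac{2n_s}{135}-\frac{(n+1)n_f}{24n}-\frac{(2n+15)^2}{27(n+1)} .
$$

For $n\ge10$ the three subtracted terms are at most $11n_s/720$, $11n_f/240$ and $11n/60+8/3$. These add up to $11K/12+8/3$, so the right-hand side is at least $K/12+17/10$.

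In each case an average of the $\beta_{ab}$ exceeds $4/3+K/12$. This proves (2.2).

If instead $n_s=n_f=n_v=0$, the covariant action is Einstein's with a cosmological constant. Its on-shell divergence consists of the Euler density and a volume term, which vanishes with the cosmological constant [6, 12]. Hence *a theory in our class is one-loop renormalizable on shell if and only if it is pure General Relativity or pure WTDiff gravity.*

## 3 A more general particle content

Now let the principal theory be a standard two-derivative $\mathcal N$-extended Poincaré supergravity with positive kinetic terms. Matter multiplets exist for $\mathcal N\le4$. Superpotentials and gaugings have lower weight and are again irrelevant. The result is as follows.

*If there is at least one matter multiplet, some $\beta_{ab}$ is strictly positive, for any scalar manifold and any gauge kinetic function.*

Call the state of highest helicity in an irreducible multiplet its top state, counting CPT conjugate multiplets separately. If $a$ is a top state of helicity $h$, let $a'$ be the top state of the conjugate multiplet. It has helicity $\mathcal N/2-h$.

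We use the standard supersymmetry Ward identities [14]. They make each four-point superamplitude $\delta^{2\mathcal N}(Q)$ times a single function. Two top states therefore scatter only into top states, and up to a phase

$$
A(a\,d'\to c\,b')=(-u/s)^{-\mathcal N/2}A(a\,\bar d\to c\,\bar b). \tag{3.1}
$$

Up to conjugation, a two-derivative cubic vertex requires top helicities adding up to $2+\mathcal N/2$. Among matter multiplets this leaves vector–vector–chiral for $\mathcal N=1$, three vectors for $\mathcal N=2$, and nothing for $\mathcal N\ge3$. For $\mathcal N=1$, the gaugino–chiralino coupling $m$ equals the holomorphic coupling $c$ up to a phase.

The Ward identities let us evaluate every cut with top states alone. Gravitino poles do not occur in these amplitudes, because gravitino exchange would raise one of the incoming top states within its multiplet. The appendix then gives

$$
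\beta_{ab}=\sigma_{ab}+\sigma_{ab'}+K'+\tau(j,\lambda)-r_a-r_b,\qquad j=2-\tfrac{\mathcal N}2,\quad\lambda=2h-\tfrac{\mathcal N}2 . \tag{3.2}
$$

The quantities are defined in (A.7) and (A.9)–(A.11), and $K'\ge0$. For a matter vector, $\tau=\frac{17}{12},\frac73,\frac52,1$ when $\mathcal N=1,2,3,4$. For a chiral fermion $\tau=\frac{53}{12}$, and for a hyperfermion $\tau=\frac{13}3$.

Suppose first that there are $n\ge1$ vector multiplets, and sum over their vectors only. For $\mathcal N=1,2$, rows 1 and 4 of the table in the appendix still give $\frac12{\rm tr}\,S^2+X$. Multiplying the amplitudes of rows 2, 6 and 7 by the factor in (3.1) gives the following contributions. Here $n_c$ and $n_h$ count chiral multiplets and hypermultiplets.

| Row | $\mathcal N=1$ | $\mathcal N=2$ |
|---|---|---|
| 2 | $(\frac52+\frac14)n^2+\frac{11}3(n-X)+\frac12{\rm tr}\,S^2$ | $(1+\frac13)n^2+3(n-X)+{\rm tr}\,S^2$ |
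| 6 | $\frac1{12}nn_c-\frac13X+\frac12{\rm tr}\,V^2$ | $\frac16nn_h$ |
| 7 | $\frac14n$ | $\frac13n$ |

The same amplitudes give $K'=n/4+n_c/12$ and $K'=n/3+n_h/6$ respectively, with $r_A=V_{AA}/2$ in both cases. Therefore

$$
\mathcal N=1:\quad T_v\ge n(n+1)\left(K'+\tfrac{47}{12}\right)-(n+3)X+{\rm tr}\,S^2+\tfrac12{\rm tr}\,V^2, \tag{3.3}
$$

$$
\mathcal N=2:\quad T_v\ge n(n+1)\left(K'+\tfrac{10}3\right)-(n+2)X+\tfrac32{\rm tr}\,S^2 . \tag{3.4}
$$

By holomorphy, $S$ has rank at most $n_c$ in (3.3) and at most $n$ in (3.4). In (3.3), use (2.6) with $\mu=n/4$ for $S$ and $\mu=(n+6)/2$ for $V$. This gives

$$
\frac{T_v}{n(n+1)}\ge\frac n4+\frac{n_c}{48}+\frac{47}{12}-\frac{(n+6)^2}{8(n+1)}\ge\frac{11}{12}.
$$

In (3.4), minimizing over $X$ gives $T_v\ge\frac n6\left[2(n+1)(n+10)-(n+2)^2\right]>0$.

For $\mathcal N=3$ the coupling $c$ between matter vectors vanishes, and row 2 gives $n^2/2+2n>0$. For $\mathcal N=4$ both forward channels have the form of row 1, whose contribution is nonnegative. In both theories the only angular poles between matter top states are Coulomb poles. Thus $r_A=0$ and $T_v\ge n^2\tau>0$.

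Without vector multiplets we sum over the matter fermions, for which again $r_a=0$.

For $\mathcal N=2$ both forward channels have the form of the first amplitude in (A.15). Its contribution is nonnegative, so $T_f\ge\frac{13}3n_f^2$.

For $\mathcal N=1$ we use (A.15) with $P_m=0$, multiplying the second amplitude by the factor in (3.1). A symmetric flavor eigenvector contributes $\frac{77}{12}+\frac{11}3z+z^2>0$, and an antisymmetric one contributes $-\frac{11}{12}$. Hence $T_f\ge(\frac{53}{12}-\frac{11}{24})n_f^2>0$. This completes the proof.

## 4 Conclusions

The two theories singled out in [1] remain the only ones when arbitrary potentials and arbitrary matter of spin at most one are admitted. This holds even if finiteness is weakened to on-shell renormalizability. The negative contributions found in [3, 9] can remove particular counterterms, but by (2.2) they never remove all of them.

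The proof uses only the Einstein-frame action, so it applies equally to ordinary Diff invariant gravity. Pure ungauged supergravities are known to be one-loop finite [15]. Within the classes considered here, the four-derivative divergence therefore vanishes on shell exactly when there are no fields outside the multiplet of the graviton. In particular, a propagating determinant can avoid it only as a scalar of a pure supergravity with $\mathcal N\ge4$.

We have not treated ghosts, higher-derivative actions or infinite towers of fields. Nor have we treated degenerate models in which the determinant has no kinetic term but remains in the interactions as an auxiliary field. Like [1], we take the covariantized action as the definition of the quantum transverse theory.

## Appendix A. Details of the calculation

**• Cuts.** For a process with squared energy $s$ and angle $\theta$, put $x=\sin^2(\theta/2)$, $\bar x=1-x$ and $\mathcal A=A/s$. Sums over final states include a factor $\frac12$ when the two final helicities are equal.

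We use the standard unitarity method [4, 8, 9]. A massless one-loop four-point amplitude is a combination of scalar boxes, triangles and bubbles, plus a finite rational term. Theories whose vertices all have weight two have no collinear divergences [3, 9]. Their ultraviolet pole is the sum of the three bubble coefficients divided by $16\pi^2\epsilon$.

The $s$-channel bubble coefficient is $s^2B(x)$, where

$$
\int\frac{d\Omega}{4\pi}\sum\mathcal A_L\mathcal A_R^*=B(x)+R_1(x)\log x+R_2(x)\log\bar x+R_3(x)\log\delta . \tag{A.1}
$$

Caps of relative area $\delta\to0$ are removed around the poles. The functions $B$ and $R_k$ are rational up to a common helicity factor. The terms $R_1$ and $R_2$ come from the $(s,t)$ and $(s,u)$ boxes.

Parametrize the direction of the cut momentum by $\xi=\sqrt{1-y}$ and $\eta=\sqrt y\,w$, with $|w|=1$. Relative to the outgoing axis these become

$$
\xi'=p\xi+q\eta,\qquad\eta'=p\eta-q\xi,\qquad p=\sqrt{\bar x},\quad q=\sqrt x,\quad y'=|\eta'|^2 .
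$$

The scalar box cut, which is the average of $1/(yy')$, equals $(2/x)\log(x/\delta)$.

For a rational function of $x$, let $\langle\,\cdot\,\rangle$ denote the integral over $[0,1]$ of its polynomial part. With $H_k$ the harmonic numbers,

$$
\langle\bar x^k/x\rangle=-H_k,\qquad\langle\bar x^k/x^2\rangle=e_k\equiv k(H_k-1)=\sum_{r\ge2}\binom kr\frac{(-1)^r}{r-1}. \tag{A.2}
$$

Thus $e_1,\dots,e_6=0,\,1,\,\frac52,\,\frac{13}3,\,\frac{77}{12},\,\frac{87}{10}$.

**• Tree amplitudes.** A cubic vertex of weight two has total incoming helicity $\pm2$. At a generic point of a four-point pole, one vertex of each sign is needed. So only amplitudes of total incoming helicity $\mathcal H=0$ have poles.

For $\mathcal H=2,4$, momentum conservation lets us eliminate angle brackets in favor of $\Theta=[34]/\langle12\rangle$, which carries helicity $\frac12$ on each leg. An amplitude without poles is then $\Theta^{(\mathcal H-2)/2}$ times a quadratic polynomial in square brackets. Its helicities lie in $[0,1]$ for $\mathcal H=2$ and in $[\frac12,\frac32]$ for $\mathcal H=4$. In particular, neither these amplitudes nor their conjugates involve a graviton.

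For $\mathcal H=0$, with initial and final helicity differences $\lambda$ and $\mu$,

$$
\mathcal A=x^{|\lambda-\mu|/2}\,\bar x^{|\lambda+\mu|/2}\left(\frac{k_1}x+\frac{k_2}{\bar x}+\text{polynomial}\right). \tag{A.3}
$$

A forward pole with $\lambda=\mu$ is graviton exchange, which we call the Coulomb pole. A pole with $|\lambda-\mu|=1$ would be gravitino exchange. All other forward pole terms are bounded at physical angles. The same statements hold in the backward direction.

After the spinor prefactor is removed, an amplitude is a homogeneous rational function with simple poles in $s,t,u$. Factorization fixes it when its degree is negative. The elastic amplitudes we need are

$$
\begin{aligned}
A(\gamma^+\gamma^+)&=-s^2\left(1/t+\Pi/u+P_c/s\right),\\
A(\gamma^+\psi^+)&=-s^{3/2}(-u)^{1/2}\left(1/t+mm^*/s\right),\\
A(\gamma^+\phi)&=su\left(1/t+cc^*/s+cc^*/u\right),\\
A(\psi^+\psi^+)&=-s^2(1/t+\Pi/u)-\tfrac12(t-u)P_m+sZ,\\
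A(\phi\phi)&=su/t+\Pi\,st/u+E\,tu/s+L .
\end{aligned}\tag{A.4}
$$

These are matrices on pairs of flavors. The operator $\Pi$ swaps the flavors, and $cc^*$ and $mm^*$ are contracted on the exchanged particle. Further,

$$
(P_c)_{AB,CD}=c_{iAB}c^*_{iCD},\qquad(P_m)_{\alpha\beta,\gamma\delta}=m_{A\alpha\beta}m^*_{A\gamma\delta},\qquad E_{ij,kl}=\delta_{ij}\delta_{kl}.
$$

Unitarity fixes the signs of the residues. The contact term $Z$ is any Hermitian matrix on symmetric flavor pairs. The contact term $L$ is crossing symmetric and linear in $s,t,u$.

The amplitudes with gravitons that we need are a spinor prefactor over $stu$. For a particle $a$ of helicity $h$, and up to phases,

$$
\mathcal A(\gamma_A^+\gamma_B^+\to h^+\phi_i)=c_{iAB},\qquad\mathcal A(a\bar a\to h^+h^-)=x^{1-h}\bar x^{1+h}. \tag{A.5}
$$

**• The two forward channels.** Write the tree amplitude as a Coulomb term plus a bounded remainder. For helicity difference $\lambda\ge0$ the Coulomb term is $\bar x^\lambda/x$, together with its exchange image. The elastic part of the remainder is smooth in the forward direction.

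In (A.1), the product of two remainders is continuous at $x=0$. So is the product of a remainder with the Coulomb term, once $\log\delta$ is removed. Their limits are the brackets $\langle\,\cdot\,\rangle$ of the corresponding products.

The product of two Coulomb terms is $\bar x^{-\lambda}\zeta^{2\lambda}/(yy')$, where $\zeta=p\,\xi\xi'^*$ satisfies

$$
{\rm Re}\,\zeta=1-\tfrac12(x+y+y'),\qquad|\zeta|^2=\bar x(1-y)(1-y').
$$

The imaginary part integrates to zero, and ${\rm Re}\,\zeta^{2\lambda}$ is a polynomial in $x,y,y'$. Hence, with polynomials $U_k$,

$$
\frac{{\rm Re}\,\zeta^{2\lambda}}{yy'}=\frac{U_0(x)}{yy'}+\frac{U_1(x,y')}y+\frac{U_1(x,y)}{y'}+U_2(x,y,y'). \tag{A.6}
$$

The first term gives only $\log x$ and $\log\delta$. Since $y'=y$ at $x=0$, the remaining terms tend to $\langle\bar x^{2\lambda}/x^2\rangle$, apart from $\log\delta$. For identical particles there is also an exchange box, whose finite part $(2/\bar x)\log\bar x$ tends to zero.

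We conclude that $B+R_2\log\bar x$ tends to

$$
\sigma_{ab}=\Big\langle\sum_{\rm final}|\mathcal A(ab\to{\rm final})|^2\Big\rangle . \tag{A.7}
$$

The $u$ channel likewise gives $\sigma_{a\bar b}$. The $(s,u)$ box enters the two cuts with the same coefficient, multiplied by $\log(-u/s)$ and $\log(-s/u)$ respectively, so it cancels in their sum. At $t=0$ the two bubble coefficients therefore add up to $s^2(\sigma_{ab}+\sigma_{a\bar b})$.

Every final state without a Coulomb pole contributes an ordinary nonnegative integral to (A.7). In supergravity the factor in (3.1) is one at $t=0$, so the $u$ channel gives $\sigma_{ab'}$.

**• The annihilation channel.** We treat Sections 2 and 3 together, with $a'=\bar a$ when $\mathcal N=0$. Let $j$ and $\lambda$ be as in (3.2), and let $x$ now be the angular variable of $aa'\to bb'$.

The limit $t\to0$ is $x\to\infty$. By crossing and the Ward identities, this channel contributes to $\beta_{ab}$ the coefficient of $(-x)^j$ in $B(x)$. The crossing phase is fixed by tree-level graviton exchange, for which $\mathcal A\sim-(-x)^j$ corresponds to $-s^2/t$.

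Helicity-violating trees do not affect this coefficient. For $\mathcal N=0$, the classification above leaves only the angle-independent amplitudes $\phi\phi\to\gamma^\pm\gamma^\pm$. For $\mathcal N\ge1$, two matter top states have helicity sum in $[\mathcal N-2,2]$, which cannot differ from $\mathcal N/2$ by two or more. A helicity-violating amplitude involving the gravity multiplet is related by supersymmetry to one with a graviton, so it vanishes. We are left with pairs of matter particles and one pair from the gravity multiplet.

The amplitude into a matter pair consists of three parts:

1. The universal exchange wave $G$, of angular momentum $j$. In the elastic case $G=-d^j_{\lambda\lambda}/N_\lambda$, with $N_\lambda=\binom{2j}{j+\lambda}$.
2. Finitely many lower partial waves.
3. Pole terms as in (A.3), with $M\equiv\max(|\lambda|,|\mu|)\le j$.

A cut with a wave of angular momentum $J$ on one side is a multiple of $d^J_{\lambda\lambda}=O(x^J)$. The lower waves can therefore be dropped.

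A product of two pole terms has $B=O(x^{j-1})$, as we now show. Up to $x\leftrightarrow\bar x$, the right factor is a monomial of degree $2M$ in $\xi',\eta'$ and their conjugates, divided by $\eta'\eta'^*$. Integrate over $w$ by residues. The two zeros of this denominator cross the unit circle at $y=x$, so we obtain a kernel $k_<(y)$ for $y<x$ and a kernel $k_>(y)$ for $y>x$. The cut is

$$
\int_0^{1/2}\mathcal A_Lk_<\,dy+\int_{1/2}^1\mathcal A_Lk_>\,dy+\int_{1/2}^x\mathcal A_L\,(k_<-k_>)\,dy . \tag{A.8}
$$

Continue to $x\to\frac12+i\infty$ along the vertical line. The first two integrals are $O(x^{j-1})$, because the kernels are homogeneous of degree $2M-2$ in $(p,q)$.

At the zero of $\eta'^*$ on the path of the third integral, we have $|w|=1$ and

$$
\xi'=\frac p{\sqrt{1-y}},\qquad\xi'^*=\frac{\sqrt{1-y}}p,\qquad\eta'=\frac{y-x}{q\sqrt{1-y}} .
$$

All three are $O(|x/y|^{1/2})$, and the residue of $dw/(w\eta'\eta'^*)$ is $1/(x-y)$. The other zero is analogous. Since $\mathcal A_L=O(|y|^{j-1})$, the integrand is $O\big(|x|^j/(|y|\,|x-y|)\big)$.

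Singularities at $y=0,1,x$ occur only for Coulomb factors. They are cut off by $\delta$ and add logarithms times residues of order $x^{j-1}$. Thus (A.8) is $O(x^{j-1}\log x)$. The product contains a single box, and a rational function cannot cancel against its logarithm. Hence $B=O(x^{j-1})$.

Only products containing $G$ remain. Each is its forward value times $d^j_{\lambda\lambda}\sim N_\lambda(-x)^j$. Let $\mathcal P_a$ denote the non-Coulomb pole terms in $aa'\to$ matter, and define

$$
K'=N_\lambda\Big\langle\sum|G|^2\Big\rangle, \tag{A.9}
$$

$$
r_a=-N_\lambda\Big\langle\sum G^*\mathcal P_a\Big\rangle . \tag{A.10}
$$

The Coulomb pole on either side contributes $-\langle\bar x^\lambda d^j_{\lambda\lambda}/x\rangle=H_{j-\lambda}+H_{j+\lambda}$. Adding the graviton cut (A.13) below, the annihilation channel gives $K'+\tau-r_a-r_b$, with

$$
\tau(j,\lambda)=e_{2j+2}-2e_{j+1-\lambda}-2e_{j+1+\lambda}+2H_{j-\lambda}+2H_{j+\lambda}. \tag{A.11}
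$$

**• The graviton cut.** Put $\nu=j+1$. With its phase, the amplitude given by (A.5) and (3.1) is $\xi^{\nu+\lambda}\eta^{\nu-\lambda}/(\xi^*\eta^*)$. In the stereographic coordinate $z=\eta/\xi$, as in [16], the cut is

$$
\int\frac{d^2z}\pi\,\frac{z^{\nu-\lambda}(p+qz^*)^{\nu+\lambda}(pz^*-q)^{\nu-\lambda}}{z^*(1+|z|^2)^{2\nu}}\left[\frac1{z-q/p}-\frac1{z+p/q}\right].
$$

Expand each pole in a geometric series inside and outside its circle, and integrate over the phase of $z$. The result is

$$
\bar x^{\lambda}\,\mathcal L_x\big[(y-x)^{\nu-\lambda}\big]-\bar x^{-\lambda}\,\mathcal L_{\bar x}\big[(\bar x-y)^{\nu+\lambda}\big]. \tag{A.12}
$$

To define $\mathcal L$, write a polynomial as $U=\sum_kU_k\,y^k(1-y)^{2\nu-k}$. Let $U_-$ be the terms with $k\le\nu-\lambda$ and $U_+$ the rest. Then

$$
\mathcal L_x[U]=\int_x^1\frac{U_-\,dy}{y(1-y)}-\int_0^x\frac{U_+\,dy}{y(1-y)} .
$$

Differentiation in $x$ shows that the rational part of $\mathcal L_x[y^r]$ is $\ell_r+\sum_{i=1}^{r-1}x^i/i$, with constants $\ell_r$. The beta integrals at $x\to0$ give

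$$
\ell_0=H_{\nu-\lambda}-H_{\nu+\lambda-1},\qquad\ell_1=H_{2\nu-1}-H_{\nu+\lambda-1}.
$$

For large $v=-x$, (A.2) shows that the rational parts of the two terms in (A.12) are

$$
\ell_0v^\nu+\big[\lambda\ell_0+(\nu-\lambda)\ell_1-e_{\nu-\lambda}\big]v^j+\dots,
$$

$$
\ell_0v^\nu+\big[\nu\ell_0-(\nu+\lambda)\ell_1+e_{\nu+\lambda}\big]v^j+\dots
$$

Their difference is

$$
B=\left(e_{2\nu}-2e_{\nu-\lambda}-2e_{\nu+\lambda}\right)(-x)^j+O(x^{j-1}). \tag{A.13}
$$

This establishes (3.2), including the case $\mathcal N=0$. There $\tau=\frac{47}{10},\frac{37}{10},\frac1{30}$ for $h=0,\frac12,1$.

**• The vector sum.** The following amplitudes are given up to overall phases. Row 3 is the sum of the three scalar exchanges, with $Q_{AB,CD}=c_{iAB}c_{iCD}$. The others follow from (A.4) and (A.5) by crossing. The last column is the contribution to $\sum_{a,b}(\sigma_{ab}+\sigma_{a\bar b})$.

| Row | Process | $\mathcal A$ | Contribution |
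|---|---|---|---|
| 1 | $\gamma_A^+\gamma_B^+\to\gamma_C^+\gamma_D^+$ | $1/x+\Pi/\bar x-P_c$ | $\frac12{\rm tr}\,S^2$ |
| 2 | $\gamma_A^+\gamma_D^-\to\gamma_C^+\gamma_B^-$ | $\bar x^2(1/x-\Pi+P_c/\bar x)$ | $(\frac{13}3+\frac15)n^2+\frac{25}6(n-X)+\frac13{\rm tr}\,S^2$ |
| 3 | $\gamma_A^+\gamma_B^+\to\gamma_C^-\gamma_D^-$ | $Q_{AB,CD}-xQ_{AC,BD}-\bar xQ_{AD,BC}$ | $\frac56(\lVert Q\rVert^2-I)$ |
| 4 | $\gamma_A^+\gamma_B^+\to h^+\phi_i$ | $c_{iAB}$ | $X$ |
| 5 | $\gamma_A^+\gamma_B^-\to\phi_i\phi_j$ | $x\bar x\,\delta_{AB}\delta_{ij}-\bar x\,c_{iAC}c^*_{jBC}-x\,c_{jAC}c^*_{iBC}$ | $\frac1{60}nn_s-\frac16X+\frac13{\rm tr}\,V^2+\frac16I$ |
| 6 | $\gamma_A^+\gamma_B^-\to\psi_\alpha^+\psi_\beta^-$ | $x^{1/2}\bar x^{3/2}(\delta_{AB}\delta_{\alpha\beta}-m_{A\beta\gamma}m^*_{B\alpha\gamma}/\bar x)$ | $\frac1{20}nn_f-\frac16Y+\frac16{\rm tr}\,F^2$ |
| 7 | $\gamma_A^+\gamma_B^-\to h^+h^-$ | $\delta_{AB}\,\bar x^2$ | $\frac15n$ |

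Here $I=Q_{AC,BD}Q^*_{AD,BC}$ is real, and $|I|\le\lVert Q\rVert^2$ by Cauchy–Schwarz. The terms involving $Q$ add up to $(5\lVert Q\rVert^2-4I)/6\ge0$. All omitted final states contribute nonnegatively.

In (A.9) and (A.10) we have $N_\lambda=6,4,1$ for $h=0,\frac12,1$. Because $G$ factorizes, $K'$ is independent of $h$. Rows 2, 5 and 6 give

$$
K'=K,\qquad r_A=\left(\tfrac14+\tfrac1{12}\right)V_{AA}+\tfrac1{12}W_{AA}. \tag{A.14}
$$

The annihilation channel therefore adds $n^2(K+\frac1{30})-\frac23nX-\frac16nY$ to the last column. The total is (2.5).

**• The fermion sum.** The amplitudes for $\psi^+\psi^+\to\psi^+\psi^+$ and its crossed process are

$$
\frac1x+\frac\Pi{\bar x}-\frac{1-2x}2P_m+Z,\qquad\bar x^2\Big(\frac1x-\Pi\Big)+\frac{1+x}2P_m-\bar xZ . \tag{A.15}
$$

The matrices $Z$ and $P_m$ act on the symmetric and antisymmetric subspaces respectively, so we diagonalize them together. A symmetric eigenvector, with eigenvalue $z$ of $Z$, contributes

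$$
\tfrac12z^2+\left(\tfrac{87}{10}+\tfrac{25}6z+\tfrac13z^2\right)>0 .
$$

An antisymmetric eigenvector, with eigenvalue $\omega\ge0$ of $P_m$, contributes

$$
\left(2\omega+\tfrac1{24}\omega^2\right)+\left(\tfrac{11}{30}-\tfrac34\omega+\tfrac7{12}\omega^2\right)\ge\tfrac58\omega^2 .
$$

The two forward channels thus give at least $\frac58{\rm tr}\,P_m^2=\frac58{\rm tr}\,W^2$.

In the bracket of (A.10), the reverse of row 6 gives $-F_{\alpha\alpha}/12$. The second amplitude in (A.15) has $G=-\frac14\bar x(1-4x)\Pi$ and non-Coulomb pole term $P_m$, and gives $-F_{\alpha\alpha}/24$. Hence $r_\alpha=F_{\alpha\alpha}/2$, and (2.4) follows.

**• The scalar sum.** By crossing symmetry, the $O(n_s)$ invariant part of $L/s$ is $\rho(E-x-\bar x\Pi)$ for some real $\rho$. The rest of $L$ is orthogonal to every invariant tensor and adds only its square.

In the two forward channels together, the invariant amplitude contributes $\rho^2/3-8\rho$ for each antisymmetric flavor state and $(2+\rho)^2$ for each symmetric traceless state. There are at least as many of the latter as of the former, and

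$$
(2+\rho)^2+\tfrac13\rho^2-8\rho\ge1 .
$$

The singlet amplitude is $1/(x\bar x)+{\rm const}+n_sx\bar x$, which contributes at least $2n_s$. The forward channels are therefore nonnegative in total. The reverse of row 5 gives $r_i=S_{ii}$, and (2.3) follows.

**• Comparison with known results.** For a single scalar, $\sigma=\frac{161}{60}+\frac1{30}$ and $K+\tau=\frac{283}{60}$, so $\beta=\frac{203}{20}$. For a single photon, $\beta=\frac{137}{15}$. These agree with Eqs. (3.3) and (3.8) of [9], which reproduce the classic results [7, 12].

For $n$ minimally coupled photons, the constant $\frac{131}{30}$ arises twice, from different cuts. It is $\frac{13}3+\frac1{30}$ at order $n^2$ and $\frac{25}6+\frac15$ at order $n$. Their equality is required by the form $T_{\mu\nu}T^{\mu\nu}$ of the counterterm.

For one $\mathcal N=1$ vector multiplet, (3.3) gives $\beta=\frac{25}3$. Its ratio to the Einstein–Maxwell value is $\frac{25}{12}:\frac{137}{60}$, as quoted in [3]. For $\mathcal N=4$ we find $K'+\tau=(n+2)/2$, the known dependence on the number of vector multiplets [10, 15].
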